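\documentclass[12pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amssymb}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem*{nocoro}{Corollary}
\theoremstyle{remark}
\newtheorem{definition}[equation]{Definition}
\newtheorem{construction}[equation]{Construction}

\newcommand{\aststitle}[1]{\begin{center}$\ast\ast\ast$ #1 $\ast\ast\ast$\end{center}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\vac}{\mathbf{1}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cS}{\mathcal{S}}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\End}{End}

\begin{document}

\title[Growth of vertex operator algebras]{On the growth of finitely generated and rational vertex operator algebras}
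\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the growth of the weight spaces of a vertex operator algebra which is not assumed to be strongly finitely generated. We prove that finite generation imposes no bound whatsoever. For every central charge and every function $f$, we construct a simple self-contragredient vertex operator algebra $V$, generated by its conformal vector and one primary vector of weight four, with $\dim V_n\ge f(n)$ for all $n\ge6$. In particular, the character of such an algebra can diverge everywhere.

In contrast, we show that every rational vertex operator algebra has at most exponential growth. Its irreducible characters therefore converge near the cusp, without any cofiniteness or unitarity hypothesis. We do not settle the conjecture that rationality implies $C_2$-cofiniteness.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

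The character $\sum_n(\dim V_n)q^{n-c/24}$ is the simplest genus one invariant of a vertex operator algebra (VOA) $V$ of central charge $c$. Modular invariance, quantum dimensions and the effective central charge all concern the function defined by this series. If $V$ is of CFT type and \emph{strongly} finitely generated, then a comparison with the partition function gives convergence for $0<|q|<1$. Ordinary finite generation is weaker, because it allows annihilation operators, and so arbitrarily long words in the generators can have the same weight. Yet it is only this weaker property that is known to follow from rationality \cite{DZ}. We are led to ask: \emph{does finite generation, or rationality, force the character to converge?}

\subsection*{Results and applications}

For finite generation we give a complete answer, which is negative.

\begin{mainthm}\label{thm:A}
Let $c\in\C$ and let $f\colon\N\to\N$ be any function. There is a simple self-contragredient VOA $V$ of CFT type and central charge $c$ such that:
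\begin{enumerate}
\item $V_1=0$, and $V$ is generated by its conformal vector and one primary vector of weight $4$;
\item $f(n)\le\dim V_n<\infty$ for every $n\ge6$.
\end{enumerate}
\end{mainthm}

Taking $f(n)=n!$ gives a character whose radius of convergence is zero.

\aststitle{Rational vertex operator algebras}

Rationality does bound the growth. It is enough that the class $[\omega]$ of the conformal vector be algebraic in the Zhu algebra $A(V)$.

\begin{mainthm}\label{thm:B}
Let $V$ be a VOA such that $[\omega]$ is algebraic in $A(V)$, for instance a rational VOA. There is an integer $r$ such that every ordinary $V$-module of the form $M=\bigoplus_{n\in\N}M_{h+n}$ satisfies
\[
\dim M_{h+n}\le C_M(r+1)^n\qquad(n\in\N)
\]
for some constant $C_M$. In particular, the characters of $V$ and of its irreducible ordinary modules converge for $0<|q|<1/(r+1)$.
\end{mainthm}

This is only a partial answer for rational VOAs. One expects convergence for all $0<|q|<1$, and we do not prove it. Nor do we prove that a rational VOA is strongly finitely generated. Theorem~\ref{thm:A} shows that neither statement can be deduced from simplicity, self-duality and finite generation alone.

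\begin{nocoro}[Corollary~\ref{cor:final}]
For each $c\in\C$, the simple self-contragredient VOAs of CFT type and central charge $c$ with two generators have uncountably many distinct characters. Some of them are not graded subquotients of any rational VOA.
\end{nocoro}

\subsection*{History}

Two lines of earlier work meet in these statements.

\aststitle{Finiteness conditions and rationality}

Zhu \cite{Zhu} proved convergence and modular invariance of trace functions under a finiteness hypothesis that includes $C_2$-cofiniteness. He conjectured that this hypothesis follows from rationality. Dong and Zhang \cite{DZ} proved that $V$ is finitely generated when $[\omega]$ is algebraic. Theorem~\ref{thm:B} is a quantitative refinement of their theorem, and the idea of starting from a polynomial relation for $[\omega]$ is theirs.

Zhu's conjecture was recently proved for strongly finitely generated VOAs of CFT type by Dong, Gao, Ren and Zhu \cite{DGRZ}, following work of Liu \cite{Liu}. It is also known for unitary VOAs \cite{DRXZ}. Whether rationality implies strong finite generation is left open in \cite{DGRZ}. In the cases covered by these papers one has much better estimates than Theorem~\ref{thm:B}. The point of our bound is that it needs no further hypothesis.

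\aststitle{Large vertex algebras and graph parameters}

Recovering a vertex algebra from its correlation functions is the viewpoint of Gaberdiel and Goddard \cite{GG}. Roitman \cite{Roi} used the freedom in these functions to embed commutative algebras with invariant forms into weight two subspaces. The difficulty in such constructions is to keep all weight spaces finite-dimensional. Particular superexponential rates of growth occur in large central charge limits of permutation orbifolds \cite{KM} and in free tensor models \cite{BT}. In Theorem~\ref{thm:A} the central charge is finite, there are two generators, and the rate is arbitrary.

We prescribe the values of closed tensor diagrams and then divide by the radical of the resulting pairing. This procedure is modeled on the interpolation of tensor categories \cite{Del,Meir}. The size of the quotient is governed by connection matrices of graph parameters, as studied by Freedman, Lov\'asz and Schrijver \cite{FLS} and, for gluing along edges, by Szegedy \cite{Sze}. We also borrow from that theory (see \cite{Lov}) the principle that a parameter supported on increasingly well connected graphs has connection matrices of finite rank. We prove the version that we need.

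\subsection*{Outline of the paper}

Part~\ref{part1} proves Theorem~\ref{thm:A}. Section~\ref{sec:construction} attaches a simple vertex algebra to every multiplicative graph parameter. Section~\ref{sec:finite} gives a condition under which its weight spaces are finite-dimensional, and Section~\ref{sec:large} shows that they can nevertheless be arbitrarily large. Part~\ref{part2} treats rational VOAs. Section~\ref{sec:rational} proves Theorem~\ref{thm:B}, independently of Part~\ref{part1}, and Section~\ref{sec:consequences} draws the consequences.

\part{Finitely generated vertex operator algebras}\label{part1}

\section*{Conventions}

We work over $\C$, and $\N$ contains $0$. A \textbf{VOA} is understood in the sense of \cite{FHL}; in particular, its weight spaces are finite-dimensional. It is of \textbf{CFT type} if $V=\bigoplus_{n\in\N}V_n$ and $V_0=\C\vac$. For homogeneous $a$ we write
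\[
Y(a,z)=\sum_{n\in\Z}a_{(n)}z^{-n-1}=\sum_{m\in\Z}J_m(a)z^{-m-\wt a},
\]
and we extend $J_m$ linearly. Thus $J_m(a)$ lowers weights by $m$, and $L_m=J_m(\omega)$.

\section{Vertex algebras attached to graph parameters}\label{sec:construction}

\subsection{Fragments}

Graphs are finite and may have loops and multiple edges. We also allow components that are circles without vertices.

\begin{definition}
An \textbf{$r$-fragment} is a graph with $r$ vertices of degree one, called \textbf{ends} and labeled $1,\dots,r$, whose other vertices, called \textbf{nodes}, have degree four. A $0$-fragment is a \textbf{closed graph}. For $r$-fragments $\Gamma$ and $\Delta$, the closed graph $\Gamma\cup\Delta$ is obtained by identifying equally labeled ends and erasing the resulting vertices of degree two.
\end{definition}

For $N\ge1$, let $P_N$ be the polynomial ring in the entries of a generic symmetric tensor $(t_{ijkl})_{1\le i,j,k,l\le N}$. Given an $r$-fragment $\Gamma$ and $\mathbf i\in\{1,\dots,N\}^r$, define $t_\Gamma(\mathbf i)\in P_N$ as follows. Color the edges and circles of $\Gamma$ by $1,\dots,N$, so that the edge at the end $s$ has color $i_s$. Multiply, over all nodes, the entries of $t$ indexed by the four colors at the node, and sum over all such colorings. Then
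\begin{equation}\label{eq:glue}
\sum_{\mathbf i}t_\Gamma(\mathbf i)\,t_\Delta(\mathbf i)=t_{\Gamma\cup\Delta}.
\end{equation}

For a closed graph $G$, we regard $t_G$ as an element of $P=\prod_{N\ge1}P_N$. For example, the circle gives $(N)_{N\ge1}$. Let $\cO\subset P$ be the span of all the $t_G$. It is a subring, since disjoint union corresponds to multiplication.

\begin{lemma}\label{lem:free}
The elements $t_G$, with $G$ running over the isomorphism classes of closed graphs, are linearly independent. Hence $\cO$ is the polynomial ring on the $t_G$ with $G$ connected.
\end{lemma}

\begin{proof}
A linear relation can be written as $\sum_Gp_G(N)t_G=0$ for all $N$, where the $p_G$ are polynomials and the graphs $G$ are pairwise nonisomorphic and have no circles. Fix $G$. For large $N$, color its edges with distinct colors. In the resulting monomial, each color used occurs exactly twice as an index.

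Every edge contributes two occurrences of its color. So any colored graph without circles that produces this monomial has distinct colors on its edges, and can be read off from the monomial. It is therefore isomorphic to $G$. The coefficient of the monomial in the relation is thus a positive multiple of $p_G(N)$. Hence $p_G(N)=0$ for all large $N$, and $p_G=0$.
\end{proof}

By a \textbf{graph parameter} we mean an algebra homomorphism $\chi\colon\cO\to\C$, and we write $\chi(G)=\chi(t_G)$. By Lemma~\ref{lem:free}, its values on connected closed graphs, including the circle, can be chosen freely.

\subsection{The universal algebra}

Let $H_N$ be the Heisenberg VOA of rank $N$, with
\[
[\alpha_i(m),\alpha_j(n)]=m\,\delta_{ij}\,\delta_{m+n,0}.
\]

\begin{construction}
With componentwise operations,
\[
B=\bigoplus_{n\in\N}\ \prod_{N\ge1}P_N\otimes(H_N)_n
\]
is an $\N$-graded vertex algebra whose products are $P$-bilinear. The truncation axiom holds because of the grading. We specify elements of $B$ by their $N$-th components:
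\begin{align*}
\omega&=\tfrac12\sum_i\alpha_i(-1)^2\vac,\\
w&=\sum_{i,j,k,l}t_{ijkl}\,\alpha_i(-1)\alpha_j(-1)\alpha_k(-1)\alpha_l(-1)\vac,\\
v(\Gamma,\mathbf m)&=\sum_{\mathbf i}t_\Gamma(\mathbf i)\,\alpha_{i_1}(-m_1)\cdots\alpha_{i_r}(-m_r)\vac.
\end{align*}
Here $\Gamma$ is an $r$-fragment and $\mathbf m=(m_1,\dots,m_r)$ is a sequence of positive integers. Let $\cG$ be the span of all $v(\Gamma,\mathbf m)$. Let $U\subset B$ be the vertex subalgebra generated by $\cO\vac$, $\omega$ and $w$. It is spanned over $\cO$ by the products of modes of $\omega$ and $w$ applied to $\vac$.
\end{construction}

\begin{lemma}\label{lem:U}
We have $U\subset\cG$, $U_0=\cO\vac$ and $U_1=0$.
\end{lemma}

\begin{proof}
A mode of $\omega$ or of $w$ is a sum of normally ordered monomials in the $\alpha_i(m)$. Apply one of them to $v(\Gamma,\mathbf m)$. On the level of fragments, this adds an edge with two ends in the case of $\omega$, and a node with four ends in the case of $w$. Each annihilation operator then glues one new end to an old end. The numerical coefficients do not depend on $N$, and only finitely many terms are nonzero. So $\cG$ is stable under these modes and under $\cO$, which gives $U\subset\cG$.

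Clearly $\cG_0=\cO\vac$. The sum of the degrees in a graph is even, so a fragment has an even number of ends. Hence $\cG_1=0$.
\end{proof}

Equip $H_N$ with the symmetric bilinear form for which $(\vac,\vac)=1$ and $\alpha_i(m)$ is adjoint to $\alpha_i(-m)$. We obtain a $P$-valued form on $B$. Distinct weight spaces are orthogonal, $L_m$ is adjoint to $L_{-m}$, and $J_m(w)$ is adjoint to $J_{-m}(w)$. By \eqref{eq:glue}, for $r$-fragments $\Gamma$ and $\Delta$,
\begin{equation}\label{eq:gram}
\bigl(v(\Gamma,\mathbf m),v(\Delta,\mathbf m')\bigr)
=m_1\cdots m_r\sum_{\sigma}t_{\Gamma\cup\Delta^\sigma}.
\end{equation}
The sum is over the permutations $\sigma$ with $m'_{\sigma(s)}=m_s$ for all $s$, and $\Delta^\sigma$ is $\Delta$ with the end $\sigma(s)$ relabeled $s$. Fragments with different numbers of ends give orthogonal vectors. In particular, the form takes values in $\cO$ on $\cG$.

\subsection{Simple quotients}

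For a graph parameter $\chi$, put
\[
I^\chi=\{u\in U\mid\chi((u,u'))=0\text{ for all }u'\in U\},
\qquad V^\chi=U/I^\chi.
\]

\begin{proposition}\label{prop:quotient}
The space $V^\chi$ is a simple $\N$-graded vertex algebra, generated by the images of $\omega$ and $w$, with $V^\chi_0=\C\vac$ and $V^\chi_1=0$. The image of $\omega$ is a conformal vector whose central charge is the value of $\chi$ on the circle. If the weight spaces are finite-dimensional, then $V^\chi$ is a self-contragredient VOA.
\end{proposition}

\begin{proof}
The subspace $I^\chi$ is graded. It is stable under $\cO$ and, by adjointness, under the modes of $\omega$ and $w$. It is therefore a $U$-submodule, and it is an ideal because the translation operator is $L_{-1}$. It contains $(\ker\chi)U$ and does not contain $\vac$. Together with Lemma~\ref{lem:U} and the fact that $H_N$ has central charge $N$, this proves the assertions about the generators, the low weights and $\omega$.

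A nonzero ideal of $V^\chi$ is stable under $L_0$, so it contains a homogeneous $u\ne0$. There is a product $X$ of modes of $\omega$ and $w$ such that $\chi((u,X\vac))\ne0$. The adjoint of $X$ sends $u$ to a nonzero multiple of $\vac$. So $V^\chi$ is simple.

Finally, a simple VOA of CFT type with $L_1V_1=0$ is self-contragredient by \cite{Li}.
\end{proof}

\section{Finite-dimensionality of the weight spaces}\label{sec:finite}

For $3\le m\le k$, let $T(m,k)$ be the square grid on the torus $\Z/m\times\Z/k$. Two nodes are adjacent if they differ by $(\pm1,0)$ or $(0,\pm1)$. This is a connected closed graph without loops or multiple edges.

\begin{definition}
A graph parameter $\chi$ is \textbf{sparse} if there is a set $\cS$ of graphs $T(m,k)$, in which each value of $m$ occurs only finitely often, such that $\chi$ vanishes on every connected closed graph other than the circle and the members of $\cS$.
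\end{definition}

In this section we fix a sparse parameter $\chi$ and such a set $\cS$.

\begin{lemma}\label{lem:cut}
For each $r\in\N$ there is a number $b(r)$ with the following property. If at most $r$ edges are deleted from a member of $\cS$, then at most one of the resulting components has more than $b(r)$ nodes.
\end{lemma}

\begin{proof}
Only finitely many members of $\cS$ have $m\le r$. Choose $b(r)\ge r^2$ larger than the number of nodes of each of them.

Now let $m>r$. The edges of $T(m,k)$ are partitioned into $m$ row cycles and $k$ column cycles, and at most $r$ of these cycles lose an edge. So some row and some column remain intact. Every row meets every column, hence the union of the intact cycles is connected. A node outside this union lies on a damaged row and on a damaged column. There are at most $r^2$ such nodes.
\end{proof}

\begin{lemma}\label{lem:rank}
For each $r\in\N$, the matrix $K_r=\bigl(\chi(\Gamma\cup\Delta)\bigr)_{\Gamma,\Delta}$, indexed by all $r$-fragments, has finite rank.
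\end{lemma}

\begin{proof}
Adding a closed component to a fragment multiplies its row and its column by a scalar. We may therefore restrict to fragments all of whose components contain an end.

Call a component \emph{large} if it has more than $b(r)$ nodes. The \emph{type} of a fragment consists of the following data:
\begin{itemize}
\item the partition of $\{1,\dots,r\}$ defined by its components;
\item the list of those blocks whose components are large;
\item the isomorphism class, with labeled ends, of each remaining component.
\end{itemize}
There are finitely many types. It suffices to show that the block of $K_r$ belonging to any pair of types has rank at most one.

Fix the types of $\Gamma$ and $\Delta$. They determine which components of $\Gamma$ and $\Delta$ are glued together to form each component $G$ of $\Gamma\cup\Delta$; call these the \emph{pieces} of $G$. At most $r$ edges of $G$ pass through a gluing point. Deleting them separates the nodes of $G$ into exactly the node sets of its pieces.

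If two pieces of $G$ are large, then $G$ is not a circle, and $G\notin\cS$ by Lemma~\ref{lem:cut}. So $\chi(G)=0$, and the whole block vanishes. Otherwise each $G$ has at most one large piece, and its other pieces are determined by the types. Then $\chi(G)$ is a function of $\Gamma$ alone or of $\Delta$ alone. Hence $\chi(\Gamma\cup\Delta)=\prod_G\chi(G)$ is the product of a function of $\Gamma$ and a function of $\Delta$.
\end{proof}

\begin{proposition}\label{prop:finite}
If $\chi$ is sparse, then $V^\chi$ is a simple self-contragredient VOA of CFT type, and $L_nw=0$ in $V^\chi$ for all $n>0$.
\end{proposition}

\begin{proof}
The dimension of $V^\chi_n$ is the rank of the form $\chi((\,\cdot\,,\,\cdot\,))$ on $U_n$. This is at most its rank on $\cG_n$. The space $\cG_n$ is spanned by the $v(\Gamma,\mathbf m)$ with $\mathbf m$ one of the finitely many compositions of $n$. By \eqref{eq:gram}, each block $(\mathbf m,\mathbf m')$ of the Gram matrix is a finite linear combination of matrices obtained from some $K_r$ by permuting columns. So the rank is finite by Lemma~\ref{lem:rank}, and Proposition~\ref{prop:quotient} applies.

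The vector $w$ involves only the operators $\alpha_i(-1)$. Hence $L_nw=0$ in $U$ for $n=1$ and for $n\ge3$. Moreover, $L_2w$ is a multiple of $v(\Gamma,(1,1))$, where $\Gamma$ has one node carrying a loop. Since $\chi$ vanishes on graphs with a loop, \eqref{eq:gram} shows that $L_2w\in I^\chi$.
\end{proof}

\section{Large weight spaces}\label{sec:large}

\subsection{Detecting a torus}

Both $U$ and $\cO$ have a second grading, by the degree in the entries of $t$. We call it the \textbf{order}. The order of $t_G$ is the number of nodes of $G$, and the bilinear form adds orders.

The next lemma shows that arbitrarily long tori of a fixed circumference are all visible in one weight space.

\begin{lemma}\label{lem:detect}
Let $3\le m\le k$ with $k$ even, and put $G=T(m,k)$ and $\ell=mk/2$. There are vectors $x,y\in U_{2m}$ of order $\ell$ such that
\[
(x,y)=a\,t_G+\sum_{G'\not\cong G}a_{G'}t_{G'},\qquad a>0,
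\]
where the closed graphs $G'$ have $2\ell$ nodes and no circles.
\end{lemma}

\begin{proof}
By Wick's theorem,
\begin{equation}\label{eq:wick}
\bigl(\vac,Y(w,z_1)\cdots Y(w,z_{2\ell})\vac\bigr)
=\sum_\Gamma c_\Gamma\,t_\Gamma
\prod_{\substack{ij\in E(\Gamma)\\ i<j}}\ \sum_{s\ge1}s\,z_i^{-s-1}z_j^{s-1}.
\end{equation}
Here $\Gamma$ runs over the graphs on the node set $\{1,\dots,2\ell\}$ in which every node has degree four and which have no loops or circles. Edges are counted with multiplicity, and each $c_\Gamma$ is a positive integer. All numerical coefficients in \eqref{eq:wick} are positive, so there is no cancellation.

Cut $G$ into two cylinders of $k/2$ columns each. Exactly $2m$ edges join the two halves. Number the nodes so that the halves are $\{1,\dots,\ell\}$ and $\{\ell+1,\dots,2\ell\}$. Let $d_i^+$ and $d_i^-$ be the numbers of neighbors of $i$ that are larger and smaller than $i$, and put
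\[
n_i=d_i^+-d_i^-=2d_i^+-4.
\]
Taking $s=1$ on every edge of this numbered graph contributes the monomial $\prod_iz_i^{-n_i-4}$ to \eqref{eq:wick}. Therefore $t_G$ occurs with positive coefficient in
\[
\bigl(\vac,J_{n_1}(w)\cdots J_{n_{2\ell}}(w)\vac\bigr).
\]
By adjointness, this element equals $(x,y)$, where
\[
x=J_{-n_\ell}(w)\cdots J_{-n_1}(w)\vac,\qquad
y=J_{n_{\ell+1}}(w)\cdots J_{n_{2\ell}}(w)\vac.
\]
When the $n_i$ are summed over one half, the edges inside that half cancel. Thus $\sum_{i\le\ell}n_i=2m=-\sum_{i>\ell}n_i$, and both $x$ and $y$ have weight $2m$.
\end{proof}

\subsection{Choice of the parameter}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
Put $F(m)=\max\{1,f(2m),f(2m+1)\}$. Let $m_1\le m_2\le\cdots$ be the sequence in which each integer $m\ge3$ occurs exactly $F(m)$ times. Choose even integers $k_s\ge m_s$ such that $\ell_s=m_sk_s/2$ is strictly increasing. Let $G_s=T(m_s,k_s)$, and let $x_s,y_s\in U_{2m_s}$ and $a_s>0$ be given by Lemma~\ref{lem:detect}.

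Define $\chi$ by giving it the value $c$ on the circle, a value $\varepsilon_s\in\{0,1\}$ on $G_s$, and the value $0$ on all other connected closed graphs. It is sparse for every choice of the $\varepsilon_s$. We choose them inductively so that all the determinants
\[
D_s=\det\bigl(\chi((x_i,y_j))\bigr)_{1\le i,j\le s}
\]
are nonzero, starting from $D_0=1$.

The element $(x_i,y_j)$ has order $\ell_i+\ell_j$. So its value under $\chi$ involves only those $\varepsilon_u$ for which $2\ell_u\le\ell_i+\ell_j$. It follows that $D_s$ depends only on $\varepsilon_1,\dots,\varepsilon_s$, and that $\varepsilon_s$ enters only through the $(s,s)$ entry. By Lemma~\ref{lem:detect},
\[
D_s=a_sD_{s-1}\,\varepsilon_s+E_s,
\]
where $E_s$ depends only on $\varepsilon_1,\dots,\varepsilon_{s-1}$. Since $a_sD_{s-1}\ne0$, at least one of the two values of $\varepsilon_s$ gives $D_s\ne0$.

Let $V=V^\chi$. The images of $x_1,x_2,\dots$ in $V$ are linearly independent. Hence $\dim V_{2m}\ge F(m)$ for all $m\ge3$, and the image of $w$ is nonzero.

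The operator $L_{-1}$ is injective on $V_n$ for $n>0$. Indeed, if $0\ne u\in V_n$ and $L_{-1}u=0$, then the $\mathfrak{sl}_2$ relations give $0\ne L_1^{2n}u\in V_{-n}$, which is impossible. So $\dim V_{2m+1}\ge F(m)$ as well. This proves the lower bound for all $n\ge6$. The other assertions follow from Propositions~\ref{prop:quotient} and~\ref{prop:finite}.
\end{proof}

\part{Rational vertex operator algebras}\label{part2}

\section{An exponential bound}\label{sec:rational}

Let $V$ be a VOA, not necessarily of CFT type. For $a,b\in V$ with $a$ homogeneous, put
\[
a*b=\sum_{i\ge0}\binom{\wt a}{i}a_{(i-1)}b,\qquad
a\circ b=\sum_{i\ge0}\binom{\wt a}{i}a_{(i-2)}b.
\]
The Zhu algebra $A(V)$ is the quotient of $V$ by the span of all $a\circ b$, with the product induced by $*$; see \cite{Zhu}.

The VOA $V$ is \textbf{rational} if all its admissible modules are completely reducible. In this case, by \cite[Theorem~8.1]{DLM}, the algebra $A(V)$ is finite-dimensional, there are finitely many irreducible admissible modules, and all of them are ordinary. In particular, $[\omega]$ is algebraic.

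\subsection{Zero modes above the lowest level}

A relation in $A(V)$ is usually applied to lowest weight vectors. We apply it to a whole module and keep the error terms.

\begin{lemma}\label{lem:zero}
On any $V$-module, for $a,b\in V$ with $a$ homogeneous,
\begin{align}
J_0(a*b)&=J_0(a)J_0(b)+\sum_{i\ge1}\bigl(J_{-i}(a)J_i(b)+J_{-i}(b)J_i(a)\bigr),\label{eq:star}\\
J_0(a\circ b)&=\sum_{i\ge1}i\,\bigl(J_{-i}(a)J_i(b)-J_{-i}(b)J_i(a)\bigr).\label{eq:circ}
\end{align}
\end{lemma}

\begin{proof}
We may take $b$ homogeneous. For $k\in\Z$, the Jacobi identity gives
\begin{multline*}
\sum_{i\ge0}\binom{\wt a}{i}J_0(a_{(k+i)}b)\\
=\sum_{i\ge0}(-1)^i\binom ki
\bigl(J_{k+1-i}(a)J_{i-k-1}(b)-(-1)^kJ_{-1-i}(b)J_{1+i}(a)\bigr).
\end{multline*}
Take $k=-1$ and $k=-2$.
\end{proof}

Suppose that $p([\omega])=0$ for a monic polynomial $p(x)=\sum_{s=0}^ep_sx^s$ with $e\ge1$. Put $u_0=\vac$ and $u_{s+1}=\omega*u_s$, so that $u_1=\omega$. There are homogeneous vectors $a^j,b^j\in V$ with
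\begin{equation}\label{eq:relation}
\sum_{s=0}^ep_su_s=\sum_{j=1}^la^j\circ b^j.
\end{equation}
Let
\[
S=\{u_1,\dots,u_e,a^1,\dots,a^l,b^1,\dots,b^l\},\qquad r=e+2l.
\]

\begin{proposition}\label{prop:span}
For every $V$-module $M$,
\[
p(L_0)M\subset M^+:=\sum_{u\in S}\sum_{i\ge1}J_{-i}(u)M.
\]
\end{proposition}

\begin{proof}
Since $[L_0,J_{-i}(u)]=iJ_{-i}(u)$, the subspace $M^+$ is stable under $L_0$. By \eqref{eq:star}, the operator $J_0(u_{s+1})-L_0J_0(u_s)$ has image in $M^+$ for $1\le s<e$. By induction, so does $J_0(u_s)-L_0^s$ for $0\le s\le e$. By \eqref{eq:circ}, so does each $J_0(a^j\circ b^j)$. Now apply $J_0$ to \eqref{eq:relation}.
\end{proof}

\subsection{Counting}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
For all large $n$ we have $p(h+n)\ne0$. For such $n$, Proposition~\ref{prop:span} gives
\[
M_{h+n}=\sum_{u\in S}\sum_{i=1}^nJ_{-i}(u)M_{h+n-i}.
\]
Put $d_n=\sum_{j\le n}\dim M_{h+j}$. Then $\dim M_{h+n}\le r\,d_{n-1}$, so $d_n\le(r+1)d_{n-1}$ for all large $n$. Hence $d_n\le C_M(r+1)^n$ for a suitable constant $C_M$. The module $V$ and all irreducible ordinary modules have the required form.
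\end{proof}

\section{Consequences}\label{sec:consequences}

For strongly finitely generated rational VOAs of CFT type, the higher Zhu algebras $A_n(V)$ are estimated in \cite{DGRZ}. In general we have the following bound.

\begin{corollary}
If $V$ is rational, then $\dim A_n(V)\le C(r+1)^{2n}$ for some constant $C$ and all $n\in\N$.
\end{corollary}

\begin{proof}
By \cite[Theorem~4.16]{DJ}, the space $A_n(V)$ is isomorphic to $\bigoplus_M\bigoplus_{j=0}^n\End(M_{h_M+j})$. Here $M$ runs over the finitely many irreducible modules, and $h_M$ is the lowest weight of $M$. Apply Theorem~\ref{thm:B}.
\end{proof}

By a \textbf{graded subquotient} of a VOA we mean a quotient of a graded vertex subalgebra by a graded ideal, with the induced weights.

\begin{corollary}\label{cor:final}
Fix $c\in\C$. The VOAs of central charge $c$ constructed in Theorem~\ref{thm:A} have uncountably many distinct characters. Those constructed for $f(n)=n!$ are not graded subquotients of any rational VOA.
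\end{corollary}

\begin{proof}
Given countably many VOAs $V^{(1)},V^{(2)},\dots$, apply Theorem~\ref{thm:A} with
\[
f(n)=1+\sum_{1\le j\le n}\dim V^{(j)}_n.
\]
The resulting character differs from that of every $V^{(j)}$. For the second assertion, a graded subquotient of a rational VOA has at most exponential growth by Theorem~\ref{thm:B}.
\end{proof}

\section{Perspectives}

By \cite{DGRZ}, a counterexample of CFT type to Zhu's conjecture would need infinitely many strong generators. By Theorem~\ref{thm:B}, it would have at most exponential growth. The next step is to decide whether a rational VOA can actually grow exponentially, so that its character has a singularity inside the unit disc. The counting argument of Section~\ref{sec:rational} does not exclude this, since it makes no use of the relations among the operators $J_{-i}(u)$ with $u\in S$.

\end{document}
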